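# Tight Bounds for Metrical Service Systems with Multiple Servers on Uniform Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

In a metrical service system with multiple servers (MSSMS), each request is a set of at most $\ell$ points, and one of $k$ servers must visit one of them. On uniform metrics this is paging with set requests, introduced by Feuerstein (LATIN 1998). Neither its randomized nor its deterministic competitive ratio was known asymptotically, even for $\ell=2$.

Our first main result is that the randomized ratio is $\Theta(k\log \ell)$ for all $k\ge1$ and $\ell\ge2$. This improves both the $\Omega(\log (k\ell))$ lower bound of Chiplunkar and Vishwanathan and the recent $O(k\log (k\ell))$ upper bound of Hwang.

Our second main result is a deterministic lower bound of $\Omega\big((1+k/\ell)\binom{k+\ell}{\ell}\big)$. For every fixed $\ell\ge2$, the deterministic ratio is therefore $\Theta(k^{\ell+1})$, and Feuerstein's algorithm is optimal up to a constant factor. Both lower bounds use a pay-or-move argument, as in the two-level tree construction of Gan, Sun and Umboh, in the space of server configurations, where error-correcting codes keep the analogues of subtrees apart. We also show that on weighted stars the deterministic ratio is exponential in $k$ already for $\ell=2$.

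## 1 Introduction

Two classical online problems ask us to move servers in a metric space. In the *$k$-server* problem [16], a request is a single point and the algorithm chooses which server goes there. In a *metrical service system* (MSS) [8], there is a single server, a request is a set of points, and the algorithm chooses which point to visit. The *metrical service system with multiple servers* (MSSMS) problem [5, 9] presents both choices at once. There are $k$ servers, each request is a set of at most $\ell$ points, and some server must be on some point of the request. The parameter $\ell$ is called the *width*.

The basic case is the uniform metric. Here the algorithm manages a cache of $k$ pages, and each request lists up to $\ell$ pages, any one of which will do. This case was introduced by Feuerstein [9], and is called page-subset paging by Chrobak et al. [6]. For $\ell=1$ it is ordinary paging, whose deterministic and randomized competitive ratios are $k$ [17] and $\Theta(\log k)$ [10]. For $\ell=2$, the requests are edges of a graph, and the cache must contain an endpoint of the current edge. We write $c^{\det}_{k,\ell}$ and $c^{\mathrm{rand}}_{k,\ell}$ for the best ratios achievable on uniform metrics.

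**Randomized algorithms.** Chiplunkar and Vishwanathan [5] proved that $c^{\mathrm{rand}}_{k,\ell}$ is $\Omega(\log(k\ell))$ and $O(k^3\log\ell)$. Hwang [15] recently gave a $(k+1)\ln(2k\ell)$-competitive algorithm. For constant $\ell$, an exponential gap remains.

Stronger lower bounds are known for the related *generalized $k$-server* problem on uniform metrics: $\Omega(k)$ by Bienkowski, Jeż and Schmidt [2], and the tight $\Omega(k\log k)$ by Hwang [15]. Their requests name one point for every server, so these instances have width $k$.

**Deterministic algorithms.** Feuerstein [9] gave a lower bound and proposed the Hitting Set algorithm, whose analysis was sharpened in [5]. The resulting bounds are

$$\binom{k+\ell}{\ell}-1\;\le\; c^{\det}_{k,\ell}\;\le\; k\left(\binom{k+\ell}{\ell}-1\right). \tag{1}$$

The algorithm faults at most $\binom{k+\ell}{\ell}-1$ times for each unit of optimal cost, and it may move all $k$ servers on each fault. For $\ell=1$ the extra factor $k$ is avoidable, and for $k=1$ it disappears. For $\ell=2$, the ratio was only known to lie between $\Omega(k^2)$ and $O(k^3)$.

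These results leave the following questions open.

**Question 1.** What is the randomized competitive ratio on uniform metrics? In particular, is it polylogarithmic in $k$ for constant width, as it is for paging?

**Question 2.** Is the extra factor $k$ in (1) necessary when $\ell\ge2$?

Weighted stars are the next metrics to consider. They have the same deterministic ratio as uniform metrics for the $k$-server problem [7]. Gan, Sun and Umboh [12] showed that the same holds, up to a constant factor, for MSS with a bounded number of request types.

**Question 3.** Are weighted stars as easy as uniform metrics for MSSMS?

### 1.1 Our Contributions

**Randomized ratio.** Our first main result settles Question 1 for all values of the parameters. Asymptotic notation hides absolute constants unless stated otherwise.

**Theorem 1.1.** *For all $k\ge1$ and $\ell\ge2$, we have $c^{\mathrm{rand}}_{k,\ell}=\Theta(k\log\ell)$.*

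The theorem consists of a lower bound (Theorem 3.1) and an upper bound (Theorem 3.7). The lower bound shows that a choice between just two pages raises the ratio of paging from logarithmic to linear in $k$. The upper bound improves asymptotically on [15] whenever $\ell=k^{o(1)}$. For constant width, it saves a factor of $\log k$.

**Deterministic ratio.** Next, we address Question 2.

**Theorem 1.2.** *For all $k\ge1$ and $\ell\ge2$, we have $c^{\det}_{k,\ell}=\Omega\big((1+k/\ell)\binom{k+\ell}{\ell}\big)$.*

Together with the upper bound in (1), this answers the question for every fixed width.

**Corollary 1.3.** *For every fixed $\ell\ge2$, we have $c^{\det}_{k,\ell}=\Theta(k^{\ell+1})$, with constants depending on $\ell$.*

When $k$ and $\ell$ both grow, we do not determine the deterministic ratio. The remaining gap is a factor of $O(\min\{k,\ell\})$.

**Weighted stars.** Finally, we answer Question 3 negatively.

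**Theorem 1.4.** *For every $k\ge2$, there is a weighted star with two edge weights on which every deterministic algorithm for width $2$ has competitive ratio $\Omega(3^{k/3})$.*

A lower bound exponential in $k$ for fixed width was previously known on a different metric, made of far-apart uniform spaces of different scales [5].

### 1.2 Our Techniques

**Two levels in a uniform metric.** Our constructions resemble the lower bound of Gan, Sun and Umboh [12] for MSS on two-level hierarchically separated trees, which refines a construction of Bubeck and Rabani [4]. It has two ingredients.

1. The adversary repeats a block of requests that the algorithm's current subtree cannot serve from any one leaf. The algorithm must either pay in every repetition or pay for a long move to another subtree.
2. Subtrees are labeled by all subsets of a given size. This yields many more subtrees than labels with a product structure.

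A uniform metric has no long moves. However, distances between *configurations* of $k$ servers range from $1$ to $k$. We construct families of narrow requests such that the configurations serving the whole family are numerous and far apart. These configurations play the role of the subtrees, and the first ingredient then applies.

**Randomized lower bound.** Our family is served precisely by the configurations that represent words of an error-correcting code. The adversary reveals a random codeword one bit at a time, and each bit costs the algorithm $\Omega(k)$ in expectation. Codes were used in a similar way in [2], where requests of width $k$ exclude unwanted configurations one by one. We cannot do this with narrow requests, so we use codes defined by short parity checks.

**Deterministic lower bound.** A label is now a set of $\ell$ vacant points, and some of the servers are forced to spell out a codeword of the label. As in the second ingredient, we use essentially all sets of a given size as labels. Product labels would lose a factor exponential in $\ell$. The instance also contains a paging game, in which an offline solution survives the request aimed at its label at cost $2$, while the algorithm pays $\Omega(k/\ell)$.

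**Randomized upper bound.** Hwang's algorithm follows weights on lazy offline solutions. Each offline move chooses a point and a server, which accounts for the term $\log(k\ell)$. We avoid guessing the server. While the optimum makes at most $k/24$ moves, most of its servers stand still. We guess the positions of most of these from $(2\ell)^k$ possibilities, and handle the remaining servers recursively. The cost of a phase is quadratic in the number of servers, so the recursion loses only a constant factor in total.

## 2 Preliminaries

A *configuration* is a multiset of $k$ points. The distance $d(X,Y)$ is the minimum cost of moving the servers from $X$ to $Y$. In a uniform metric, it is the number of servers that have to move, so $d(X,Y)\le k$. A configuration *serves* a request if it contains a point of that request. Given an initial configuration $X_0$ and requests $\sigma=(r_1,\dots,r_T)$, a *solution* is a sequence $X_1,\dots,X_T$ in which $X_t$ serves $r_t$. Its cost is $\sum_t d(X_{t-1},X_t)$. We may view a solution as $k$ individual trajectories of this total length.

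An online algorithm is *$c$-competitive* if its expected cost on every fixed sequence is at most $c$ times the optimal cost, plus a constant independent of the sequence. We define $c^{\det}_{k,\ell}$ and $c^{\mathrm{rand}}_{k,\ell}$ on the countably infinite uniform metric. Our lower bounds request only finitely many points, and our algorithm works on every uniform metric. We place no restriction on running time.

**Exact width.** Requiring exactly $\ell$ points in each request, as in [5], does not change these ratios. Indeed, pad each request with fresh points, which cannot increase the optimum, and simulate an algorithm for exact width. We may assume that it is lazy, that is, it moves a server only to serve an unserved request. Whenever it sends a server to a padding point, we send that server to a genuine point of the request instead.

**Covers.** A *cover* of a finite family $\mathcal F$ of requests is a configuration that serves every request in $\mathcal F$. A *pass* of $\mathcal F$ is a sequence that lists each of its requests once. We use two simple facts.

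**Observation 2.1.** *Let $C$ be a cover of $\mathcal F$ nearest to a configuration $X$. Then $d(X,C')\ge d(C,C')/2$ for every cover $C'$ of $\mathcal F$.*

*Proof.* We have $d(C,C')\le d(X,C)+d(X,C')\le 2d(X,C')$. ∎

**Lemma 2.2.** *Let $\Delta$ be a positive integer. In a uniform metric, suppose that every cover of $\mathcal F$ is at distance at least $\Delta/2$ from $X$. Then serving $\Delta$ passes of $\mathcal F$, starting from $X$, costs at least $\Delta/2$.*

*Proof.* If some server moves in every pass, the cost is at least $\Delta$. Otherwise, the configuration is fixed during some pass. It is then a cover, and reaching it cost at least $\Delta/2$. ∎

## 3 Randomized Competitive Ratio on Uniform Metrics

We prove the lower bound of Theorem 1.1 in Section 3.1 and the upper bound in Section 3.2.

### 3.1 Lower Bound

**Theorem 3.1.** *For all $k\ge1$ and $\ell\ge2$, we have $c^{\mathrm{rand}}_{k,\ell}=\Omega(k\log\ell)$.*

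We first describe the adversary for any family with well-separated covers. We then construct such families, starting with width two.

#### 3.1.1 Lifting to Two Levels

Call a family $\mathcal F$ of requests of width at most $\ell$ a *$(b,\Delta)$-encoding* if it satisfies the following conditions.

- Its covers can be indexed as $C_x$ for $x\in\{0,1\}^b$, and distinct covers are at distance at least $\Delta$.
- For each $i\in[b]$ and $\beta\in\{0,1\}$, there is a request $R_{i,\beta}$ of width at most $\ell$ that is served by $C_x$ if and only if $x_i=\beta$.

**Lemma 3.2.** *If a $(b,\Delta)$-encoding exists, where $\Delta$ is a positive integer, then $c^{\mathrm{rand}}_{k,\ell}\ge b\Delta/(4k)$.*

*Proof.* The input consists of independent rounds. In each round, the adversary draws $x\in\{0,1\}^b$ uniformly at random and proceeds in $b$ phases. Phase $i$ consists of $\Delta$ passes of $\mathcal F\cup\{R_{i,x_i}\}$. The configuration $C_x$ serves the entire round, so the optimum pays at most $k$ per round.

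Fix a deterministic algorithm and condition on the input before phase $i$. Let $X$ be the algorithm's configuration, and let $C_y$ be a cover of $\mathcal F$ nearest to $X$. The bit $x_i$ is still uniform, so $x_i\ne y_i$ with probability $1/2$. In that case, $C_y$ does not serve $R_{i,x_i}$. By Observation 2.1, every cover of $\mathcal F\cup\{R_{i,x_i}\}$ is then at distance at least $\Delta/2$ from $X$. By Lemma 2.2, the phase costs at least $\Delta/2$.

The expected cost per round is thus at least $b\Delta/4$. The lemma follows from Yao's principle [18], as the number of rounds tends to infinity. ∎

**Codes.** We use the existence of good low-density parity-check codes, in the case of column weight $3$ and row weight $6$.

**Lemma 3.3 (Gallager [11, Chapter 2]).** *There is a constant $\delta_0>0$ such that, for every sufficiently large multiple $n$ of $6$, some binary linear code of length $n$ has minimum distance at least $\delta_0n$ and is defined by $n/2$ parity checks, each on $6$ coordinates.*

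Such a code has dimension at least $n/2$. We need it in the following form.

**Corollary 3.4.** *There is a constant $\delta>0$ such that, for every $k\ge1$, some binary linear code $Z$ has dimension $\kappa\ge\delta k$, minimum distance $\Delta\ge\delta k$, and length $n$, and is defined by $h$ parity checks on $6$ coordinates each, where $n+31h\le k$.*

*Proof.* For large $k$, apply Lemma 3.3 with the largest multiple $n$ of $6$ such that $17n\le k$. For the finitely many remaining values of $k$, take $Z=\{0,1\}$ with $n=1$ and $h=0$, and decrease $\delta$ as needed. ∎

Fix this code. We identify each check with its set $H\subseteq[n]$ of coordinates. Since $Z$ is linear, there is a set $I$ of $\kappa$ coordinates such that projection onto $I$ is a bijection from $Z$ to $\{0,1\}^I$.

#### 3.1.2 Warm-up: Width Two

The construction for width two follows the classical reduction from satisfiability to vertex cover [13].

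**Lemma 3.5.** *There is a $(\kappa,\Delta)$-encoding of width $2$.*

*Proof.* For each $v\in[n]$, create two points $(v,0)$ and $(v,1)$. For each check $H$, create $32$ points $(H,\pi)$, one for each $\pi\in\{0,1\}^H$ of even weight. Create $k-n-31h$ further points. The family $\mathcal F$ contains:

1. the singleton of each further point;
2. the pair $\{(v,0),(v,1)\}$ for each $v$;
3. all pairs among the $32$ points of each check;
4. the pair $\{(H,\pi),(v,\pi_v)\}$ for each point $(H,\pi)$ and each $v\in H$.

The first three types require one server on each further point, one server for each coordinate, and $31$ servers for each check. This accounts for all $k$ servers. A cover therefore occupies exactly one point $(v,z_v)$ for each $v$, and leaves exactly one point $(H,\pi^H)$ vacant for each $H$.

The fourth type is then served if and only if $z$ agrees with $\pi^H$ on $H$ for every check $H$. Thus covers correspond bijectively to codewords $z\in Z$. Distinct covers are at distance at least $\Delta$, because their codewords are. Index the covers by the restriction of $z$ to $I$, and take $R_{v,\beta}=\{(v,\beta)\}$ for $v\in I$. ∎

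#### 3.1.3 Larger Widths

With wider requests, each server can store one bit from each of several codewords.

**Lemma 3.6.** *For $\ell\ge6$ and $m=\lfloor\log_2(\ell/3)\rfloor$, there is a $(\kappa m,\Delta)$-encoding of width at most $\ell$.*

*Proof.* Create the points $(v,a)$ for $v\in[n]$ and $a\in\{0,1\}^m$, and $k-n$ further points. For $j\in[m]$ and $\beta\in\{0,1\}$, let

$$R(v,j,\beta)=\{(v,a):a_j=\beta\}.$$

The family $\mathcal F$ contains:

1. the singleton of each further point;
2. the set $\{v\}\times\{0,1\}^m$ for each $v$;
3. the set $\bigcup_{v\in H}R(v,j,1-\pi_v)$ for each $j\in[m]$, each check $H$, and each $\pi\in\{0,1\}^H$ of odd weight.

Every request has at most $6\cdot2^{m-1}\le\ell$ points. The first two types form $k$ disjoint requests, so a cover has exactly one server in each. It therefore specifies an $n\times m$ binary matrix, whose row $v$ is $a$ when $(v,a)$ is occupied.

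A request of the third type is served if and only if column $j$ differs from $\pi$ somewhere on $H$. Hence covers correspond bijectively to matrices all of whose columns lie in $Z$. Two such matrices differ in some column, and therefore in at least $\Delta$ rows. Index the covers by their $\kappa m$ entries in the rows of $I$. The sets $R(v,j,\beta)$ with $v\in I$ serve as the requests $R_{i,\beta}$. ∎

*Proof of Theorem 3.1.* For $2\le\ell\le5$, Lemmas 3.2 and 3.5 give a lower bound of $\delta^2k/4$. For $\ell\ge6$, Lemmas 3.2 and 3.6 give $\delta^2km/4$. Here $m\ge\frac14\log_2\ell$, since $\ell<2^{m+3}\le2^{4m}$. ∎

### 3.2 Tight Upper Bound

Let $\mathrm{OPT}^*_k(\sigma)$ be the optimal cost of serving $\sigma$ with $k$ servers when the initial configuration may be chosen freely. This is at most the optimal cost from any given initial configuration. Fix $\ell\ge2$ and write $L=\ln(2\ell)>1$.

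**Theorem 3.7.** *For every $k\ge1$, there is a randomized online algorithm $\mathcal A_k$ whose expected cost, from every initial configuration and on every sequence $\sigma$, is at most*

$$192\,kL\,\big(\mathrm{OPT}^*_k(\sigma)+k\big).$$

**Combining algorithms.** We need a standard way to follow the best of several algorithms. It is due to Blum and Burch [3], and we include a proof using the coupling of Geulen, Vöcking and Winkler [14]. Hwang [15] also applies such a lemma recursively, for servers of different weights.

**Lemma 3.8.** *Given $N$ randomized online algorithms with $k$ servers and a common initial configuration, there is an online algorithm whose expected cost on every sequence is at most $2k\ln N$ plus twice the smallest of their expected costs.*

*Proof.* Simulate all $N$ algorithms. Let $c_i(t)$ be the expected cost of algorithm $i$ at step $t$. This number is determined by the first $t$ requests. Define

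$$w_i(t)=\exp\Big(-\frac1k\sum_{u\le t}c_i(u)\Big),\qquad W_t=\sum_iw_i(t),\qquad p_i(t)=\frac{w_i(t)}{W_t}.$$

We maintain an index, initially uniform, using random bits independent of the simulations. At step $t$, we keep the current index $i$ with probability $e^{-c_i(t)/k}$, and otherwise resample it from $p(t)$. We then move to the configuration of the indexed algorithm.

Suppose that the index has distribution $p(t-1)$ before step $t$. The probability of resampling is

$$z_t=\sum_ip_i(t-1)\big(1-e^{-c_i(t)/k}\big)=1-\frac{W_t}{W_{t-1}}.$$

The new index equals $i$ with probability $w_i(t)/W_{t-1}+z_tp_i(t)=p_i(t)$. By induction, the index always has distribution $p(t)$.

A step with resampling costs at most $k$, which contributes at most $kz_t$ in expectation. Since $xe^{-x}\le1-e^{-x}$, the remaining contribution is

$$\sum_ip_i(t-1)\,e^{-c_i(t)/k}\,c_i(t)\le kz_t.$$

Finally, $z_t\le\ln(W_{t-1}/W_t)$. Over $T$ steps, the expected cost is therefore at most $2k\ln(W_0/W_T)$. The lemma follows from $W_0=N$ and $W_T\ge w_i(T)$ for every $i$. ∎

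We prove Theorem 3.7 by induction on $k$. Let $j=\lfloor k/24\rfloor$. If $j\ge1$, we may assume that $\mathcal A_{2j}$ has been constructed.

**Phases.** Partition the input greedily into maximal intervals $\tau$ with $\mathrm{OPT}^*_k(\tau)\le j$, called *phases*. A single request has $\mathrm{OPT}^*_k=0$, so phases are nonempty. The partition depends only on the input, and we can tell whether a request starts a new phase when it arrives.

**Lemma 3.9.** *The number of phases is at most $24(\mathrm{OPT}^*_k(\sigma)+k)/k$.*

*Proof.* Consider two consecutive phases. By maximality, every solution pays at least $j+1>k/24$ after serving the first request of the earlier phase, up to and including serving the first request of the later one. These time ranges are disjoint. Hence there are at most $1+24\,\mathrm{OPT}^*_k(\sigma)/k$ phases. ∎

**Experts.** Number the servers, and fix an order on the points of each request. For every $a\in[\ell]^k$ and every $J\subseteq[k]$ of size $2j$, we define an *expert*, which serves one phase in two stages.

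In the first stage, the expert maintains a list $M$ of distinct points, initially empty, with server $i$ on the $i$th point of $M$. It handles a request as follows.

- If the request meets $M$, it is already served.
- If the request misses $M$ and $|M|=i-1<k$, the expert appends the $a_i$th point of the request to $M$ and moves server $i$ there. If the request has fewer than $a_i$ points, it uses the last one.
- If the request misses $M$ and $|M|=k$, the second stage begins with this request.

In the second stage, the servers outside $J$ stay on their set $S$ of $k-2j$ points. The expert runs $\mathcal A_{2j}$, using the servers in $J$, on the requests that miss $S$. If $j=0$, it instead serves the remaining requests by any fixed rule.

The first stage uses the same $\ell$-way branching as the count of hitting sets in [5]. There are at most $(2\ell)^k$ experts. At the start of each phase, $\mathcal A_k$ starts all experts from its current configuration, with fresh random bits, and combines them by Lemma 3.8.

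**Algorithm analysis.** The main point is that some expert keeps its fixed servers only on points where an offline solution has stationary servers.

**Lemma 3.10.** *For every phase and every starting configuration, some expert has expected cost at most $k+1152j^2L$.*

*Proof.* Fix a solution for the phase, with a freely chosen initial configuration, that makes at most $j$ moves. Choose $k-j$ of its servers that never move, and let $P$ be their set of positions. Let $Q$ be the set of all points visited by the other $j$ servers, including their initial positions. Then $|Q|\le2j$, and every request of the phase meets $P\cup Q$.

Choose the entries of $a$ one at a time so that every point appended to $M$ belongs to $P\cup Q$. This is possible, and the first stage does not depend on $J$. The first stage costs at most $k$. If it lasts for the whole phase, we are done. This always happens when $j=0$, because then $Q$ is empty and $|M|=k$ implies $M=P$.

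Otherwise, $M$ consists of $k$ distinct points, at most $2j$ of which lie outside $P$. Choose $J$ to include the indices of these points, so that $S\subseteq P$. Remove from the offline solution one stationary server at each point of $S$. The remaining $2j$ servers serve all requests of the phase that miss $S$, using at most $j$ moves. By induction, the expected cost of the second stage is at most

$$192\cdot2j\cdot L\cdot(j+2j)=1152j^2L.\qquad∎$$

*Proof of Theorem 3.7.* Condition on the configuration at the start of a phase. By Lemmas 3.8 and 3.10, and since $j\le k/24$, the expected cost of the phase is at most

$$2k^2L+2\big(k+1152j^2L\big)\le2k^2L+2k+4k^2L\le8k^2L.$$

Multiplying by the bound of Lemma 3.9 completes the induction. ∎

Theorems 3.1 and 3.7 together imply Theorem 1.1.

## 4 Deterministic Competitive Ratio on Uniform Metrics

The lower bound in (1) counts configurations that can be attacked one at a time. We make these configurations far apart while keeping a constant fraction of their number. Section 4.1 states the properties we need, and Section 4.2 constructs the instance.

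### 4.1 Lifting to Two Levels

The following lemma combines the choice between paying locally and making a long move with the averaging argument of Manasse, McGeoch and Sleator [16].

**Lemma 4.1.** *Let $\Delta$ be a positive integer, and let $\mathcal F$ be a family whose covers are exactly $C_1,\dots,C_N$. Let $K_1,\dots,K_N$ be further requests. Suppose that all requests have width at most $\ell$, and that:*

1. *$d(C_u,C_v)\ge\Delta$ whenever $u\ne v$;*
2. *$C_u$ serves $K_v$ if and only if $u\ne v$;*
3. *for every $v$ and every collection of at most $\Delta$ requests from $\mathcal F$, some configuration at distance $1$ from $C_v$ serves both $K_v$ and the whole collection.*

*Then $c^{\det}_{k,\ell}\ge N\Delta/4$.*

*Proof.* Fix a deterministic algorithm. The adversary proceeds in rounds. Let $X$ be the algorithm's configuration at the start of a round, and let $C_v$ be a cover nearest to $X$. By Observation 2.1 and properties 1 and 2, every cover of $\mathcal F\cup\{K_v\}$ is at distance at least $\Delta/2$ from $X$.

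As long as the algorithm has paid less than $\Delta/2$ in the round, it therefore fails to serve some request of $\mathcal F\cup\{K_v\}$. The adversary issues such a request. The round ends once the algorithm has paid at least $\Delta/2$. Each request costs at least $1$, so the round has at most $\lceil\Delta/2\rceil\le\Delta$ requests.

Consider $N$ offline solutions, the $u$th of which is at $C_u$ between rounds. In the round above, every solution with $u\ne v$ stays where it is. Solution $v$ moves to the configuration given by property 3, serves the whole round there, and returns. The $N$ solutions together pay $2$ per round.

After $T$ rounds, the optimum is at most $k+2T/N$, while the algorithm has paid at least $T\Delta/2$. Letting $T$ tend to infinity proves the lemma. ∎

### 4.2 Lower Bound Instance

If $k<120\ell$, Theorem 1.2 follows from the lower bound in (1). Assume that $k\ge120\ell$, and set

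$$\Delta=\left\lfloor\frac{k}{120\ell}\right\rfloor,\qquad s=20\Delta.$$

Then

$$\frac{k}{240\ell}\le\Delta\le\frac{k}{120\ell},\qquad\frac{k}{12\ell}\le s\le\frac{k}{6\ell}. \tag{2}$$

**Labels and codewords.** A label will be an $h$-element subset of a set $V$. We assign codewords to labels by a greedy argument of Gilbert–Varshamov type. Write $d_{\mathrm H}$ for Hamming distance.

**Lemma 4.2.** *Let $1\le h\le\ell-1$ and $h<|V|\le k+h$. There is a map $g:\binom Vh\to[\ell]^s$ such that, for all distinct labels $S$ and $S'$,*

$$|S\setminus S'|+d_{\mathrm H}\big(g(S),g(S')\big)\ge\Delta.$$

*Proof.* We use the bound $\sum_{i\le\Delta}\binom ni\le(en/\Delta)^\Delta$, valid for $n\ge\Delta$. For a given $S$, the number of labels $S'$ with $|S\setminus S'|\le\Delta$ is at most

$$\sum_{i\le\Delta}\binom hi\binom ki\le\ell^\Delta\left(\frac{ek}{\Delta}\right)^\Delta\le(240e\ell^2)^\Delta.$$

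A Hamming ball of radius $\Delta$ in $[\ell]^s$ contains at most $\ell^\Delta(es/\Delta)^\Delta=(20e\ell)^\Delta$ words.

Assign the words one label at a time. When we reach $S$, exclude the ball of radius $\Delta$ around $g(S')$ for every earlier $S'$ with $|S\setminus S'|\le\Delta$. Since $\ell\ge2$, the number of excluded words is at most

$$(4800e^2\ell^3)^\Delta<(2^{16}\ell^3)^\Delta\le\ell^{19\Delta}<\ell^s.$$

Some word remains available, and we take it as $g(S)$. ∎

**Blocks.** Given $V$, $h$ and $g$ as in Lemma 4.2, a *block* consists of the points of $V$ and $s$ additional *groups* $\{i\}\times[\ell]$, for $i\in[s]$. Its requests are:

- **(F1)** every $(h+1)$-element subset of $V$;
- **(F2)** every group;
- **(F3)** the set $S\cup\{(i,g(S)_i)\}$ for every label $S$ and every $i\in[s]$.

All of these have width at most $\ell$. For a label $S$, define

$$D(S)=(V\setminus S)\cup\{(i,g(S)_i):i\in[s]\}.$$

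**Lemma 4.3.** *Serving all requests of a block simultaneously requires at least $|V|-h+s$ servers in that block. The placements that do so with exactly this many servers are the sets $D(S)$. Any two of these are at distance at least $\Delta$.*

*Proof.* The requests (F1) allow at most $h$ vacant points in $V$, and (F2) requires a server in each group. This proves the first statement. If equality holds, the vacant points of $V$ form a label $S$, and each group contains exactly one server. The requests (F3) for $S$ force these servers onto the points $(i,g(S)_i)$. The placement is therefore $D(S)$.

Conversely, $D(S)$ serves (F1), (F2), and the requests (F3) for $S$. It also serves the requests (F3) for every $S'\ne S$, since $S'$ meets $V\setminus S$. Finally, the distance between $D(S)$ and $D(S')$ is $|S\setminus S'|+d_{\mathrm H}(g(S),g(S'))\ge\Delta$. ∎

**Construction.** Take two disjoint blocks, with parameters

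$$|V_1|=s,\quad h_1=1,\qquad\qquad|V_2|=k+\ell-3s,\quad h_2=\ell-1.$$

Both satisfy the hypotheses of Lemma 4.2. Let $\mathcal F$ consist of the requests of both blocks. Together the blocks require $(2s-1)+(k+1-2s)=k$ servers. By Lemma 4.3, the covers of $\mathcal F$ are exactly

$$C(S_1,S_2)=D_1(S_1)\cup D_2(S_2),$$

where $S_1$ and $S_2$ are labels of the respective blocks. To this cover we associate the request $K(S_1,S_2)=S_1\cup S_2$, which has $\ell$ points.

**Lemma 4.4.** *This instance satisfies the three properties of Lemma 4.1.*

*Proof.* Property 1 follows from Lemma 4.3. For property 2, the cover $C(S_1',S_2')$ misses $S_1\cup S_2$ exactly when $S_1\subseteq S_1'$ and $S_2\subseteq S_2'$. Labels of the same block have equal sizes, so this means $(S_1,S_2)=(S_1',S_2')$.

For property 3, consider $C(S_1,S_2)$ and a collection of at most $\Delta$ requests from $\mathcal F$. Since $s>\Delta$, the first block has a group whose request (F2) is not in the collection. Move the server in that group to the single point of $S_1$.

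Now all of $V_1$ is occupied. The new configuration thus serves $K(S_1,S_2)$, as well as all requests (F1) and (F3) of the first block. It still serves the other groups of the first block and all requests of the second. The only request of $\mathcal F$ that it misses is the chosen group, which is not in the collection. ∎

It remains to count the covers.

**Lemma 4.5.** *The number $N$ of covers is at least $\frac1{25}\binom{k+\ell}{\ell}$.*

*Proof.* We have $N=s\binom{k+\ell-3s}{\ell-1}$. By (2),

$$\frac{\binom{k+\ell-3s}{\ell-1}}{\binom{k+\ell}{\ell-1}}=\prod_{i=0}^{\ell-2}\left(1-\frac{3s}{k+\ell-i}\right)\ge1-\frac{3s\ell}{k}\ge\frac12.$$

Using $\binom{k+\ell}{\ell-1}=\frac{\ell}{k+1}\binom{k+\ell}{\ell}$ and $k\ge24$, we obtain

$$N\ge\frac{k}{12\ell}\cdot\frac12\cdot\frac{\ell}{k+1}\binom{k+\ell}{\ell}\ge\frac1{25}\binom{k+\ell}{\ell}.\qquad∎$$

Lemmas 4.1, 4.4 and 4.5, together with (2), give

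$$c^{\det}_{k,\ell}\ge\frac{k}{24000\,\ell}\binom{k+\ell}{\ell}\qquad\text{for }k\ge120\ell.$$

This completes the proof of Theorem 1.2.

## 5 Weighted Stars

In a weighted star, the distance between two distinct leaves is the sum of their edge weights. Heavy leaves now provide long moves directly, so no code is needed. We use the light servers to test a disjunction of many conditions on the heavy ones.

**Construction.** Let $h=\lfloor(k+1)/3\rfloor$ and $W=3^h$. The star has $h$ disjoint triples $T_1,\dots,T_h$ of leaves of weight $W$. It also has leaves $u_1,\dots,u_h$ and $k-(3h-1)$ further leaves, all of weight $1/2$. The family $\mathcal F$ contains all pairs within each triple, all pairs among $u_1,\dots,u_h$, and the singleton of each further leaf.

These requests require all $k$ servers. Each cover therefore leaves exactly one point $\tau_i$ vacant in each $T_i$, and exactly one point $u_j$ vacant. Denote this cover by $C(\tau,j)$, and call $\tau\in T_1\times\dots\times T_h$ its label. Covers with the same label are at distance at most $1$. Covers with different labels are at distance at least $2W$.

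For each label $\tau$, let $\mathcal K_\tau=\{\{u_i,\tau_i\}:i\in[h]\}$. The cover $C(\tau',j)$ serves all of $\mathcal K_\tau$ if and only if $\tau'_j\ne\tau_j$.

*Proof of Theorem 1.4.* The adversary proceeds in rounds. At the start of a round, let $\tau$ be the label of a cover of $\mathcal F$ nearest to the algorithm. By Observation 2.1, every cover of $\mathcal F\cup\mathcal K_\tau$ is at distance at least $W$ from the algorithm. The adversary issues unserved requests from this family until the algorithm has paid at least $W$ in the round. Each request costs at least $1$, so the round ends.

Consider $3^h$ offline solutions, one for each label, each of which is at a cover with its own label between rounds. A solution with label $\tau'\ne\tau$ pays at most $1$ to reach $C(\tau',j)$ for some $j$ with $\tau'_j\ne\tau_j$, and serves the round there. The solution with label $\tau$ is at some $C(\tau,j)$. It moves one server within $T_j$ to $\tau_j$, serves the round, and moves that server back, paying $4W$.

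The solutions together pay at most $3^h+4W=5W$ per round. Averaging over them, as in Lemma 4.1, gives a competitive ratio of at least $3^h/5=\Omega(3^{k/3})$. ∎

## 6 Open Problems

We have determined the randomized ratio of MSSMS on uniform metrics for all parameters, and the deterministic ratio for every fixed width, up to constant factors. The main remaining question on uniform metrics is whether Theorem 1.2 is tight when $k$ and $\ell$ both grow. Our construction devotes $\Theta(k/\ell)$ servers to codewords, and devoting more would reduce the number of labels by more than a constant factor. A similar gap, between $2^k-1$ and $k2^k$, is known for deterministic generalized $k$-server on uniform metrics [1], and our construction does not narrow it.

On weighted stars, we have proved only a lower bound. It would be interesting to determine the growth rate of the ratio for width two, and to see whether the primal-dual algorithm of [12] extends to several servers.
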